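\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Inverses and frequent hypercyclicity]{Inverses of frequently and $\mathcal U$-frequently hypercyclic operators on Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct, on Hilbert space and on every separable complex Banach space with an unconditional Schauder decomposition, an invertible frequently hypercyclic operator whose inverse is not frequently hypercyclic. We do the same for $\U$-frequent hypercyclicity. In both cases the inverse can be made to fail for any prescribed weighted density. In contrast, frequent hypercyclicity always passes to the inverse for bilateral weighted shifts on $c_0(\Z)$.
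\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an operator on a separable infinite-dimensional Banach space $X$, and write $\mathcal N_T(x,O)=\{n\ge0:T^nx\in O\}$. A vector $x$ is hypercyclic for $T$ if this set is non-empty for every non-empty open set $O$. It is frequently hypercyclic \cite{BG}, $\U$-frequently hypercyclic \cite{Shkarin} or reiteratively hypercyclic \cite{BMPP} if all these sets have, respectively, positive lower density, positive upper density or positive upper Banach density. An operator with such a vector is given the same name. Finally, $T$ is chaotic if it is hypercyclic and its periodic points are dense, and mixing if, for all non-empty open sets $O,O'$, the set $T^nO$ meets $O'$ for every large $n$.

Suppose that $T$ is invertible. Hypercyclicity, chaos and mixing pass from $T$ to $T^{-1}$, and so does reiterative hypercyclicity, by a theorem of Bonilla and Grosse-Erdmann \cite{BoGE}. Bayart and Grivaux \cite{BG} asked whether frequent hypercyclicity does too, and Bayart and Ruzsa \cite{BR} proved that it at least forces $T^{-1}$ to be $\U$-frequently hypercyclic. Menet then gave two counterexamples. In \cite{MenetU} he found, on each $\ell^p(\N)$ with $1\le p<\infty$, a $\U$-frequently hypercyclic operator whose inverse is not $\U$-frequently hypercyclic. In \cite{MenetF} he did the same for frequent hypercyclicity, but only on $\ell^1(\N)$. That construction couples infinitely many blocks to a single one with the same coefficient, which is unbounded for $p>1$.

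Two cases were left open. The first is frequent hypercyclicity on Hilbert or reflexive spaces: Grivaux and L\'opez-Mart\'inez \cite[Section 6]{GLM} point out that the operators of \cite{MenetF} are not adjoint operators and ask what happens for adjoint ones. The second concerns bilateral weighted shifts on $c_0(\Z)$ \cite{BR,GE}, for which Grosse-Erdmann \cite{GE} settled the $\U$-frequent version. We answer both questions, and we give the theorem of \cite{MenetU} its optimal form with respect to densities.

Our counterexamples live on any separable Banach space $X$ such that
\begin{enumerate}
\item[(H1)] $X$ is complex and has an unconditional Schauder decomposition $(Z_n)_{n\ge1}$ into non-zero subspaces; or
\item[(H2)] $X$ is real or complex and contains a complemented copy of $c_0$ or of some $\ell^p$, $1\le p<\infty$.
\end{enumerate}
Hypothesis (H1) is the one under which de la Rosa, Frerick, Grivaux and Peris \cite{DFGP} proved that chaotic frequently hypercyclic operators exist. Some hypothesis is needed, since certain spaces carry no $\U$-frequently hypercyclic operator \cite{Shkarin} and certain real spaces with an unconditional basis carry no chaotic operator \cite{DFGP}.

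To treat all densities at once, we call \emph{averaging sequence} a sequence $(\mu_N)_{N\ge1}$ of probability measures on $\Z$, carried by $\N=\{0,1,\dots\}$, such that
\[
\eta_N:=\sum_{m\in\Z}\big|\mu_N(\{m+1\})-\mu_N(\{m\})\big|\longrightarrow0 .
\]
The associated lower and upper densities of a set $A$ are $\liminf_N\mu_N(A)$ and $\limsup_N\mu_N(A)$. The uniform measures on $[0,N]$ give the usual densities. Other choices give the logarithmic densities, the weighted densities studied in \cite{EEM}, and the densities along any sequence of intervals whose lengths tend to infinity. We prove the following, where $X$ satisfies (H1) or (H2) and $(\mu_N)$ is any averaging sequence.
\begin{itemize}
\item There is an invertible, mixing, chaotic and $\U$-frequently hypercyclic operator $T$ on $X$ such that every dense orbit of $T^{-1}$ visits every bounded set with upper $(\mu_N)$-density zero (Theorem \ref{thmU}).
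\item There is an invertible, mixing, chaotic and frequently hypercyclic operator $T$ on $X$ such that every dense orbit of $T^{-1}$ visits every bounded set with lower $(\mu_N)$-density zero (Theorem \ref{thmF}).
\item The inverse of an invertible frequently hypercyclic bilateral weighted shift on $c_0(\Z)$ is frequently hypercyclic (Theorem \ref{thmS}).
\end{itemize}

Our operators are variants of the operators of C-type, introduced by Menet \cite{MenetC} and developed by Grivaux, Matheron and Menet \cite{GMM}. From these papers and from \cite{MenetU,MenetF} we take the use of weighted cycles with a change of sign, each feeding earlier ones. We also take from them the principle of following a block until a later block disturbs it. What differs here is that the weights vary slowly, which allows general spaces, and that each cycle feeds a freely chosen vector, which allows it to cancel an earlier cycle at a chosen time. General background can be found in the books \cite{BM,GEP}.

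\section{Invertible operators of C-type on Banach spaces}

Until the end of Section \ref{secF}, $X$ is separable and satisfies (H1) or (H2). Intervals of times or indices are intervals of integers. We first place cycles of arbitrary lengths in $X$.

\begin{lemma}\label{cycles}
There are an equivalent norm on $X$ and $s\in(1,2]$ with the following property. For every sequence $(\Delta_k)_{k\ge1}$ of positive integers, there exist a Schauder decomposition $X=\bigoplus_{k\ge0}X_k$ with projections $P_k$ (possibly $X_0=\{0\}$), a surjective isometry $S$ commuting with each $P_k$, and, for $k\ge1$, vectors $e_k\in X_k$ and functionals $e_k^*=e_k^*\circ P_k$ such that, with $e_{k,t}=S^te_k$ and $e^*_{k,t}=e_k^*\circ S^{-t}$ for $t\in\Z$:
\begin{enumerate}
\item $S=I$ on $X_0$ and $S^{\Delta_k}=-I$ on $X_k$ for $k\ge1$;
\item $\|e_k\|\le1$, $\|e_k^*\|\le2$, and $e^*_{k,t}(e_{k,t'})=\delta_{t,t'}$ whenever $|t-t'|<\Delta_k$;
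\item for every $x\in X$ and all scalars $\alpha=(\alpha_t)_{0\le t<\Delta_k}$,
\[\Big\|\sum_{0\le t<\Delta_k}\alpha_t\,e^*_{k,t}(x)\,e_{k,t}\Big\|\le2\|\alpha\|_{\ell^s}\|x\|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Under (H2), we may assume that $X=X_0\oplus_1Z$ with $Z=\ell^p$ or $c_0$. Cut the canonical basis of $Z$ into consecutive groups $(e_{k,t})_{0\le t<\Delta_k}$, spanning the spaces $X_k$. Let $S$ be the identity on $X_0$ and shift each group, with $Se_{k,\Delta_k-1}=-e_{k,0}$. The conclusion holds with the coordinate functionals and $s=2$.

Assume (H1). Renorm $X$ so that $\sum x_n\mapsto\sum c_nx_n$ (where $x_n\in Z_n$) is a contraction whenever $\sup|c_n|\le1$, and pick unit vectors $f_n\in Z_n$. Krivine's theorem \cite{Krivine,Lemberg} states that for every basic sequence there is $p\in[1,\infty]$ such that, for every $n$ and $\varepsilon>0$, some $n$ successive blocks of the sequence are $(1+\varepsilon)$-equivalent to the canonical basis of $\ell^p_n$. We apply it to $(f_n)$. The real version suffices, because the norm of a combination of successive blocks depends only on the moduli of the coefficients.

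Such blocks can be found arbitrarily far out, by discarding the first blocks of a longer family. We can therefore partition $\{1,2,\dots\}$ into finite intervals $J_{k,j}$ ($k\ge1$, $0\le j<\Delta_k$), arranged lexicographically, and find blocks $u_{k,j}$ supported in $J_{k,j}$ such that
\[
\tfrac12\|c\|_{L^p}\le\Big\|\sum_jc_ju_{k,j}\Big\|\le\|c\|_{L^p}.
\]
Here $L^p$ refers to the uniform probability on $[0,\Delta_k)$. Let $Q_{k,j}$ be the canonical projection onto $\bigoplus_{n\in J_{k,j}}Z_n$, and put $P_0=0$ and $P_k=\sum_jQ_{k,j}$. Let $S$ act on the range of $Q_{k,j}$ as multiplication by $\lambda_{k,j}=\exp(i\pi(2j+1)/\Delta_k)$, and let $e_k=\sum_ju_{k,j}$. Then (1) holds. Since $\sum_j\lambda_{k,j}^t=0$ for $0<|t|<\Delta_k$, (2) holds for any $e_k^*$ of norm at most $2$ with $e_k^*(u_{k,j})=1/\Delta_k$ for all $j$.

If $p<\infty$, take such a functional from the Hahn--Banach theorem and compose it with $P_k$. Let $s$ be the exponent conjugate to $\max\{p,2\}$. By the Hausdorff--Young inequality,
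\[
\Big\|\sum_t\alpha_te_{k,t}\Big\|\le\Big\|\Big(\sum_t\alpha_t\lambda_{k,j}^t\Big)_j\Big\|_{L^p}\le\|\alpha\|_{\ell^s},
\]
and (3) follows because $|e^*_{k,t}(x)|\le2\|x\|$.

If $p=\infty$, choose functionals $u^*_{k,j}=u^*_{k,j}\circ Q_{k,j}$ of norm at most $2$ with $u^*_{k,j}(u_{k,j})=1$, and let $e_k^*=\Delta_k^{-1}\sum_ju^*_{k,j}$. Then
\[
\Big\|\sum_t\alpha_te^*_{k,t}\Big\|\le2\Big\|\Big(\sum_t\alpha_t\lambda_{k,j}^{-t}\Big)_j\Big\|_{L^1}\le2\|\alpha\|_{\ell^2}.
\]
Applying this to the scalars $\alpha_t\phi(e_{k,t})$, for $\phi$ in the unit ball of $X^*$, gives (3) with $s=2$.
\end{proof}

We fix this norm and this exponent, and we put
\[\beta=\frac{s-1}{2s}\in\Big(0,\frac14\Big]\quad\text{and}\quad r_k=2^kr,\]
where $r\ge4$ is a large power of $2$ depending only on $s$. The numerical parameters of our operator are integers $a_k,b_k,D_k,\Delta_k$ ($k\ge1$) which satisfy, with $\Delta_0=1$,
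\begin{equation}\label{param}
\begin{gathered}
2r_k\le a_k\le b_k\le b_{k+1},\qquad D_k\ge3b_{2k},\\
\Delta_k\ge\max\{10D_k,r_k^8\},\qquad 2\Delta_{k-1}\text{ divides }\Delta_k.
\end{gathered}
\end{equation}
We define
\[
V_k=\big([-b_k,-a_k]\cup[a_k,D_k]\big)+\Delta_k\Z,\qquad \rho_k(t)=\operatorname{dist}(t,V_k),
\]
the neighbourhood $W_k=\{t\in\Z:\rho_k(t)<r_k\}$ of $V_k$, and the $\Delta_k$-periodic weight
\[
\omega_k(t)=\min\Big\{\frac1{r_k}\exp\big((r_k+\rho_k(t))^\beta-r_k^\beta\big),\ \Delta_k^2\Big\}.
\]
This weight equals $1/r_k$ on $V_k$. The next lemma says that it is large outside $W_k$ and that it varies slowly.

\begin{lemma}\label{weights}
Let $\alpha_{k,t}=\omega_k(t+1)/\omega_k(t)-1$. There is a constant $C$ depending only on $s$ such that, if $r$ is large enough in terms of $s$, then for every $k\ge1$,
\[
\sum_{0\le t<\Delta_k,\ t\notin W_k}\frac1{\omega_k(t)}\le r_k^{-7}\qquad\text{and}\qquad\big\|(\alpha_{k,t})_{0\le t<\Delta_k}\big\|_{\ell^s}\le Cr_k^{-\beta}.
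\]
\end{lemma}

\begin{proof}
Over one period, $\rho_k$ takes each positive value at most four times. For $j\ge r_k$, concavity gives $(r_k+j)^\beta-r_k^\beta\ge(2^\beta-1)j^\beta$. The first sum is thus at most
\[\frac1{\Delta_k}+4r_k\sum_{j\ge r_k}e^{-(2^\beta-1)j^\beta},\]
and both terms are at most $r_k^{-8}$ if $r$ is large.

For each $j\ge0$, a period contains at most four $t$ with $\{\rho_k(t),\rho_k(t+1)\}=\{j,j+1\}$. For these, $|\log(1+\alpha_{k,t})|\le\beta(r_k+j)^{\beta-1}$, so $|\alpha_{k,t}|\le(r_k+j)^{\beta-1}$. If $\rho_k(t)=\rho_k(t+1)$, then $\alpha_{k,t}=0$. Since $(1-\beta)s=1+\beta s$, we get
\[\sum_{0\le t<\Delta_k}|\alpha_{k,t}|^s\le4\sum_{j\ge0}(r_k+j)^{-1-\beta s}\le C^sr_k^{-\beta s}.\qedhere\]
\end{proof}

Apply Lemma \ref{cycles} to $(\Delta_k)$ and set
\[
v_{k,t}=\omega_k(t)e_{k,t},\qquad v^*_{k,t}=\frac{e^*_{k,t}}{\omega_k(t)},\qquad X_k'=X_k\cap\bigcap_{t\in\Z}\ker e^*_{k,t}.
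\]
Then $v_{k,t+\Delta_k}=-v_{k,t}$, $SX_k'=X_k'$ and $X_k=X_k'\oplus\operatorname{span}\{v_{k,t}:0\le t<\Delta_k\}$. Let $Y_k=X_0\oplus\dots\oplus X_k$. The union $Y$ of the spaces $Y_k$ is dense in $X$. We denote by $\chi_k$ the indicator function of $[0,\Delta_k)+2\Delta_k\Z$.

\begin{definition}
Given vectors $y_k\in Y_{k-1}$ ($k\ge1$), we define $T$ on $Y_k$ by induction on $k$. We let $T=I$ on $X_0$, $T=S$ on $X_k'$, and
\[
Tv_{k,t}=v_{k,t+1}+\big(\chi_k(t+1)-\chi_k(t)\big)T^{b_k}y_k\qquad(t\in\Z).
\]
\end{definition}

This is consistent, since both sides change sign when $t$ is replaced by $t+\Delta_k$. Clearly $T$ is a bounded operator on each $Y_k$.

\begin{lemma}\label{periodic}
We have $T^{2\Delta_k}=I$ on $Y_k$ for every $k\ge0$. Moreover, for $k\ge1$ and $t,m\in\Z$,
\begin{equation}\label{orbit}
T^mv_{k,t}=v_{k,t+m}+\big(\chi_k(t+m)-\chi_k(t)\big)T^{t+m+b_k}y_k.
\end{equation}
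\end{lemma}

\begin{proof}
The case $k=0$ is clear. If the lemma holds for $k-1$, then $T^{\Delta_k}=I$ on $Y_{k-1}$. As $\chi_k(t+1)\ne\chi_k(t)$ only when $\Delta_k$ divides $t+1$, the vectors $g_t=v_{k,t}+\chi_k(t)T^{t+b_k}y_k$ satisfy $Tg_t=g_{t+1}$. They also satisfy $g_{t+2\Delta_k}=g_t$. Together with $X_k'$ and $Y_{k-1}$ they span $Y_k$, so $T^{2\Delta_k}=I$ on $Y_k$. Formula \eqref{orbit} is the identity $T^mg_t=g_{t+m}$.
\end{proof}

It follows that $\tn y=\sup_{m\in\Z}\|T^my\|$ is an equivalent norm on each $Y_k$. From now on we require that
\begin{equation}\label{size}
\tn{y_k}\le r_k^5\qquad\text{for every }k\ge1.
\end{equation}
On $Y_{k-1}$ this norm does not involve $y_k,y_{k+1},\dots$, so these vectors can be chosen one after the other.

\begin{prop}
If $r$ is large enough in terms of $s$, then $T$ extends to an invertible operator on $X$, and $T-S$ is compact.
\end{prop}

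\begin{proof}
Consider the finite rank operators
\[
K_kx=S\Big(\sum_{0\le t<\Delta_k}\alpha_{k,t}\,e^*_{k,t}(x)\,e_{k,t}\Big)+v^*_{k,-1}(x)\,T^{b_k}y_k .
\]
The operator $K_k$ vanishes on $X_l$ for $l\ne k$. It agrees with $T-S$ on $X_k$, as one checks on $X_k'$ and on the vectors $v_{k,t}$ with $-\Delta_k\le t<0$. Since $-1\notin W_k$, Lemmas \ref{cycles} and \ref{weights} and \eqref{size} give $\|K_k\|\le2Cr_k^{-\beta}+2r_k^{-2}$. Hence $\sum_k\|K_k\|<1$ if $r$ is large. As $S$ is a surjective isometry, $S+\sum_kK_k$ is an invertible extension of $T$.
\end{proof}

The number $r$ is now fixed. Note that $\sum_{k\ge1}1/r_k\le1$.

\section{$T$ is mixing and $\U$-frequently hypercyclic}

Let $z_k=v_{k,-b_k}$. By \eqref{orbit},
\begin{equation}\label{zk}
T^mz_k=v_{k,m-b_k}+\chi_k(m-b_k)T^my_k.
\end{equation}
Since $\omega_k=1/r_k$ on $V_k$, the orbit of $z_k$ is small at first and later follows that of $y_k$:
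\begin{align}
\|T^mz_k\|&\le1/r_k&&\text{if }0\le m\le b_k-a_k,\label{before}\\
\|T^mz_k-T^my_k\|&\le1/r_k&&\text{if }a_k+b_k\le m\le D_k.\label{after}
\end{align}

Once the numerical parameters are chosen, we fix a countable set $\D\subset Y$ such that $\D\cap Y_j$ is dense in $Y_j$ for every $j$. We also fix a sequence $(d_k')_{k\ge1}$ as follows: $d_k'=0$ if $k$ is odd, and $d_k'$ is the $i$-th element of $\D$ if $k\equiv2^i \pmod{2^{i+1}}$ with $i\ge1$.

\begin{prop}\label{ufhc}
If, for every $d\in\D$, the set $\{k:y_k=d\}$ contains an infinite arithmetic progression, then $T$ is mixing, chaotic and $\U$-frequently hypercyclic.
\end{prop}

\begin{proof}
Let $y\in Y$ and $\varepsilon>0$. We claim that for every large $n$ there is $z\in X$ with
\begin{equation}\label{follow}
\|z\|<\varepsilon\quad\text{and}\quad\|T^mz-T^my\|<\varepsilon\ \text{ for every }m\in[2n,3n].
\end{equation}
Take $d\in\D$ with $\tn{y-d}<\varepsilon/2$, and a progression of difference $q$ along which $y_k=d$. Let $k$ be its largest term with $b_k\le n$. If $n$ is large, then $k\ge q$ and $1/r_k<\varepsilon/2$. Since $n<b_{k+q}\le b_{2k}$, we have $[2n,3n]\subset[a_k+b_k,D_k]$, and $z=z_k$ satisfies \eqref{follow}.

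Let $u,u'\in Y$. The vector $T^{-m}u'-u$ takes only finitely many values as $m$ varies. Applying the claim to each of them, we find for every large $m$ a vector $z$ with $\|z\|<\varepsilon$ and $\|T^m(u+z)-u'\|<\varepsilon$. So $T$ is mixing, and it is chaotic by Lemma \ref{periodic}.

For $d\in\D$ and $i\ge1$, let $G_{d,i}$ be the set of $x$ for which there is $n\ge i$ such that $\|T^mx-T^md\|<1/i$ for every $m\in[2n,3n]$. This set is open. It is dense by the claim applied to $y=d-u$, with $u\in Y$. By Baire's theorem, some $x$ lies in all the sets $G_{d,i}$. If $d\in\D$ has period $P$, the orbit of $x$ visits each neighbourhood of $d$ with upper density at least $1/(3P)$. Hence $x$ is $\U$-frequently hypercyclic.
\end{proof}

\section{The inverse of $T$ need not be $\U$-frequently hypercyclic}

Under $T^{-1}$, the coordinates of the $k$-th cycle move to the left, and they act on $Y_{k-1}$ when they cross the position $0$. In the next lemma, $\tau_k$ is the first time at which this action is no longer negligible, and $\theta_k$ is a time before which no other cycle has a significant effect on the $k$-th one. The lemma holds for all parameters satisfying \eqref{param} and \eqref{size}. We put
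\[E_k=[-3D_k,3D_k]+\Delta_k\Z.\]

\begin{lemma}\label{key}
Let $x$ be hypercyclic for $T^{-1}$, let $R\ge\|x\|$ and let
\[A=\{m\ge0:\|T^{-m}x\|\le R\}.\]
There are $\tau_k\in\{1,2,\dots\}\cup\{\infty\}$ $(k\ge1)$, infinitely many of which are finite, and an integer $k_0$ such that, with $\theta_k=\inf\{\tau_l:l>k,\ y_l\notin Y_{k-1}\}$, we have for every $k\ge k_0$:
\begin{enumerate}
\item $\tau_k>a_k/2$;
\item if $\tau_k<\infty$ and $m,m'\in A\cap[0,\theta_k)$, there is $t\in[0,\tau_k)$ such that $t-m\in W_k$ and $t-m'\in W_k$;
\item if $\tau_k<\infty$, then $A\cap[0,\theta_k)\subset E_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_{k,t}=v^*_{k,t}(x)$. Let $\tau_k$ be the least $m\in[1,\Delta_k]$ such that
\[\sum_{0\le t<m}|\xi_{k,t}|\ge r_k^{-6},\]
and let $\tau_k=\infty$ if there is none. For $l\ge1$, write $P_lx=x_l'+\sum_{0\le t<\Delta_l}\xi_{l,t}v_{l,t}$ with $x_l'\in X_l'$. By \eqref{orbit}, for $m\ge0$,
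\[
T^{-m}P_lx=S^{-m}x_l'+\sum_{0\le t<\Delta_l}\xi_{l,t}v_{l,t-m}+h_l(m),
\]
where
\[
h_l(m)=\sum_{0\le t<\min\{m,\Delta_l\}}\xi_{l,t}\big(\chi_l(t-m)-1\big)T^{t-m+b_l}y_l .
\]
If $m<\tau_l$, then $\|h_l(m)\|\le1/r_l$ by \eqref{size}. If $y_l\in Y_{k-1}$, and in particular if $l\le k$, then $h_l(m)\in Y_{k-1}$. Applying $e^*_{k,t-m}$ to $T^{-m}x=\sum_{l\ge0}T^{-m}P_lx$, we obtain for $0\le t<\Delta_k$
\[
e^*_{k,t-m}(T^{-m}x)=\omega_k(t-m)\xi_{k,t}+\sum_{l>k,\ y_l\notin Y_{k-1}}e^*_{k,t-m}(h_l(m)).
\]
Therefore
\begin{equation}\label{free}
\big|e^*_{k,t-m}(T^{-m}x)-\omega_k(t-m)\xi_{k,t}\big|\le2\qquad\text{if }0\le m<\theta_k.
\end{equation}

If only finitely many $\tau_l$ were finite, we would have $\theta_k=\infty$ for some $k$. Taking $t\equiv m\pmod{\Delta_k}$ in \eqref{free}, we would find that $(e_k^*(T^{-m}x))_{m\ge0}$ is bounded. This is impossible because $x$ is hypercyclic for $T^{-1}$.

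Choose $k_0$ with $r_{k_0}>4(R+1)$. Let $k\ge k_0$ and $m\in A\cap[0,\theta_k)$. By \eqref{free}, $\omega_k(t-m)|\xi_{k,t}|\le2(R+1)$, so Lemma \ref{weights} gives
\begin{equation}\label{mass}
\sum_{0\le t<\Delta_k,\ t-m\notin W_k}|\xi_{k,t}|\le2(R+1)r_k^{-7}<\tfrac12r_k^{-6}.
\end{equation}
This applies in particular to $m=0$. As $[0,a_k/2]$ does not meet $W_k$, we get (1). If $\tau_k<\infty$, then $\sum_{0\le t<\tau_k}|\xi_{k,t}|\ge r_k^{-6}$, and \eqref{mass} for $m$ and $m'$ gives (2). Finally, (2) with $m'=0$ shows that $m\in W_k-W_k$. This proves (3), because $W_k\subset(-b_k-r_k,D_k+r_k)+\Delta_k\Z$ and $b_k+2r_k+D_k\le3D_k$.
\end{proof}

We also need some elementary properties of averaging sequences.

\begin{lemma}\label{aver}
Let $(\mu_N)$ be an averaging sequence.
\begin{enumerate}
\item If $B$ is finite, then $\mu_N(B)\to0$. If $B$ is a residue class modulo $\Delta$, then $\limsup_N\mu_N(B)\le1/\Delta$.
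\item Let $\sigma(M)$ be the supremum of $\mu_N(B)$ over all $N$ and all sets $B\subset[M,\infty)$ whose distinct elements are at distance at least $M$. Then $\sigma(M)\to0$ as $M\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\mu_N(B+j)-\mu_N(B)|\le j\eta_N$ for $j\ge0$. If $B,B+1,\dots,B+L-1$ are disjoint, it follows that $\mu_N(B)\le1/L+L\eta_N$. This gives (1). Given $\varepsilon>0$, choose $L$ and $N_0$ such that $1/L+L\eta_N\le\varepsilon$ for $N\ge N_0$. Then $\sigma(M)\le\varepsilon$ as soon as $M\ge L$ and $\mu_N([M,\infty))\le\varepsilon$ for every $N<N_0$.
\end{proof}

\begin{theorem}\label{thmU}
Let $X$ be a separable Banach space satisfying \textup{(H1)} or \textup{(H2)}, and let $(\mu_N)$ be an averaging sequence. There is an invertible, mixing, chaotic and $\U$-frequently hypercyclic operator $T$ on $X$ such that
\[\lim_{N\to\infty}\mu_N\big(\{m\ge0:\|T^{-m}x\|\le R\}\big)=0\]
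for every hypercyclic vector $x$ of $T^{-1}$ and every $R>0$. In particular, $T$ can be chosen so that $T^{-1}$ is not $\U$-frequently hypercyclic.
\end{theorem}

\begin{proof}
By Lemma \ref{aver}, we can choose an increasing sequence $a_k=b_k\ge2r_k$, put $D_k=3b_{2k}$, and then choose $(\Delta_k)$, in such a way that \eqref{param} holds and
\[
2r_k\,\sigma(a_k/2)\le2^{-k},\qquad 7D_k\,\sigma(\Delta_k/2)\le2^{-k}.
\]
Let $y_k=d_k'$ if $d_k'\in Y_{k-1}$ and $\tn{d_k'}\le k$, and let $y_k=0$ otherwise. Then \eqref{size} holds and Proposition \ref{ufhc} applies.

Let $x$ be hypercyclic for $T^{-1}$. We may assume $R\ge\|x\|$, and we use the notation of Lemma \ref{key}. Let $A_k$ be the set of $m\in A$ for which $k$ is the largest index with $\tau_k\le m$. Since $\tau_k\to\infty$ and infinitely many $\tau_k$ are finite, each $A_k$ is finite, and these sets cover all but finitely many elements of $A$.

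Let $k\ge k_0$ with $A_k\neq\emptyset$. We have $A_k\subset[\tau_k,\theta_k)$, so $A_k\subset E_k$. The set $E_k\cap(3D_k,\infty)$ is a union of $6D_k+1$ progressions of difference $\Delta_k$, all contained in $[\Delta_k/2,\infty)$. Its $\mu_N$-measure is thus at most $2^{-k}$ for every $N$.

Now let $m,m'\in A_k\cap[0,3D_k]$, and take $t$ from Lemma \ref{key}(2). Since $0\le t<\tau_k\le\min\{m,m'\}$, both $t-m$ and $t-m'$ belong to
\[W_k\cap[-3D_k,0)=(-a_k-r_k,-a_k+r_k).\]
Hence $|m-m'|<2r_k$. The set $A_k\cap[0,3D_k]$ therefore has at most $2r_k$ elements, all larger than $a_k/2$, and its $\mu_N$-measure is also at most $2^{-k}$.

We have shown that $\mu_N(A_k)\le2^{1-k}$ for all $N$ and all $k\ge k_0$. By Lemma \ref{aver}(1), $\limsup_N\mu_N(A)\le\sum_{k\ge K}2^{1-k}$ for every $K\ge k_0$. Thus $\mu_N(A)\to0$.
\end{proof}

\section{$T$ can be frequently hypercyclic while its inverse is not}\label{secF}

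We first explain the choice of parameters. To obtain frequent hypercyclicity we use one cycle at each dyadic scale, taking $b_k$ proportional to $r_k$. After acting, $z_k$ leaves in $X_k$ a remainder which stays small until time $D_k$. A much later cycle, of index $\kappa_k$, cancels this remainder at about that time. Under $T^{-1}$, on the other hand, a coordinate which has crossed $0$ becomes large within $9r_k$ steps. So if a cycle acts early, its remainder is large long before any other cycle can cancel it. If no later cycle acts early, then the $k$-th cycle is undisturbed for many periods, and it is large during most of each period.

Let $(\mu_N)$ be an averaging sequence. We take
\[
a_k=2r_k,\qquad b_k=8r_k,\qquad D_k=8r_{\kappa_k},\qquad\Delta_k=r_{\kappa_k}^2,
\]
where $\kappa_k$ and auxiliary integers $N_k',N_k,H_k$ are chosen inductively, starting from $\kappa_0=H_0=0$. By Lemma \ref{aver}(1), there is $N_k'\ge k$ with $\mu_{N_k'}([0,H_{k-1}+9r_k))<1/k$. We choose an odd integer $\kappa_k>\max\{\kappa_{k-1},2k+1\}$ so large that \eqref{param} holds (all the numbers involved are powers of $2$) and
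\begin{equation}\label{choice1}
\mu_{N_k'}\big([H_{k-1}+9r_k,\ r_{\kappa_k}]\big)\ge1-1/k.
\end{equation}
By Lemma \ref{aver}(1) again, we can choose $N_k\ge k$ and then $H_k>H_{k-1}$ such that
\begin{equation}\label{choice2}
\mu_{N_k}\big(E_k\cup[H_k,\infty)\big)\le8D_k/\Delta_k=64/r_{\kappa_k}.
\end{equation}

Let $\psi(k)=\#\{j\ge1:\kappa_j\le k\}$. This function is non-decreasing, tends to infinity and satisfies $\psi(k)<k$. Put $d_0=0$. For $k\ge1$, let $d_k=d_k'$ if $d_k'\in Y_{\psi(k)}$ and $\tn{d_k'}\le k$, let $d_k=0$ otherwise, and define
\[
y_k=\begin{cases}d_k-d_{k-1}+y_j-z_j&\text{if }k=\kappa_j\text{ for some }j\ge1,\\ d_k-d_{k-1}&\text{otherwise.}\end{cases}
\]
By induction, $y_k\in Y_{\psi(k)}\subset Y_{k-1}$. Condition \eqref{size} also follows by induction. It is clear in the second case. If $k=\kappa_j$, then $\tn{y_j}\le r_j^5\le\Delta_j^2=r_k^4$, and $\tn{z_j}\le\Delta_j^2+\tn{y_j}$ by \eqref{zk}. Hence $\tn{y_k}\le2k+3r_k^4\le r_k^5$. These parameters therefore define an invertible operator $T$.

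\begin{prop}\label{fhc}
The operator $T$ is mixing, chaotic and frequently hypercyclic.
\end{prop}

\begin{proof}
For even $k$ we have $y_k=d_k$. So for each $d\in\D$ there is an infinite arithmetic progression along which $y_k=d_k=d$. By Proposition \ref{ufhc}, $T$ is mixing and chaotic.

Let $x=\sum_{j\ge1}z_j$. This series converges since $\|z_j\|\le1/r_j$. Summing the definitions of $y_1,\dots,y_k$ gives
\[
d_k=\sum_{1\le j\le\psi(k)}z_j+\sum_{\psi(k)<j\le k}y_j,
\]
so that
\[
x-d_k=\sum_{\psi(k)<j\le k}(z_j-y_j)+\sum_{j>k}z_j.
\]
Let $m\in[10r_k,12r_k]$. If $j>k$, then $m\le6r_j=b_j-a_j$. If $\psi(k)<j\le k$, then $\kappa_j>k$, so $a_j+b_j=10r_j\le m\le D_j$. By \eqref{before} and \eqref{after},
\begin{equation}\label{approx}
\sup_{m\in[10r_k,12r_k]}\|T^mx-T^md_k\|\le\sum_{j>\psi(k)}\frac1{r_j}\xrightarrow[k\to\infty]{}0.
\end{equation}

Let $O$ be a non-empty open set and let $d\in\D\cap O$ have period $P$. Let $q$ be the difference of a progression along which $d_k=d$. For every large $N$, this progression has a term $k$ with $12r_k\le N<12\cdot2^qr_k$, and $k\to\infty$ with $N$. For large $N$, the interval $[10r_k,12r_k]$ contains at least $r_k/P$ multiples of $P$, and all of them belong to $\mathcal N_T(x,O)$ by \eqref{approx}. The lower density of $\mathcal N_T(x,O)$ is thus at least $1/(12\cdot2^qP)$.
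\end{proof}

\begin{prop}\label{notfhc}
If $x$ is hypercyclic for $T^{-1}$ and $R>0$, then the set $A=\{m\ge0:\|T^{-m}x\|\le R\}$ satisfies $\liminf_N\mu_N(A)=0$.
\end{prop}

\begin{proof}
We may assume $R\ge\|x\|$, and we use the notation of Lemma \ref{key}. Let $l\ge k_0$. If $y_i\notin Y_{l-1}$, then $\psi(i)\ge l$, that is, $i\ge\kappa_l$. In that case $\tau_i>r_i\ge r_{\kappa_l}$ by Lemma \ref{key}(1). Hence
\begin{equation}\label{late}
\theta_l>r_{\kappa_l}\qquad\text{for every }l\ge k_0.
\end{equation}
Let $k\ge k_0$ be one of the infinitely many indices with $\tau_k<\infty$. There are two cases.
\begin{itemize}
\item Case 1: $\theta_k\ge H_k$. By Lemma \ref{key}(3), $A\subset E_k\cup[H_k,\infty)$. So $\mu_{N_k}(A)\le64/r_{\kappa_k}$ by \eqref{choice2}.
\item Case 2: $\theta_k<H_k$. There is $l>k$ with $\tau_l<H_k\le H_{l-1}$. Let $m\in A$ with $m\le r_{\kappa_l}$. By \eqref{late} and Lemma \ref{key}(2), there is $t\in[0,H_{l-1})$ with $t-m\in W_l$. Since $t-m\ge-D_l$ and $W_l$ does not meet $[-D_l,-9r_l]$, we have $t-m>-9r_l$, so $m<H_{l-1}+9r_l$. Thus $A$ does not meet $[H_{l-1}+9r_l,r_{\kappa_l}]$, and $\mu_{N_l'}(A)\le1/l$ by \eqref{choice1}.
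\end{itemize}
In both cases there is $N\ge k$ with $\mu_N(A)\le\max\{64/r_k,1/k\}$. As $k$ can be arbitrarily large, the result follows.
\end{proof}

Propositions \ref{fhc} and \ref{notfhc} together give our second theorem.

\begin{theorem}\label{thmF}
Let $X$ be a separable Banach space satisfying \textup{(H1)} or \textup{(H2)}, and let $(\mu_N)$ be an averaging sequence. There is an invertible, mixing, chaotic and frequently hypercyclic operator $T$ on $X$ such that
\[\liminf_{N\to\infty}\mu_N\big(\{m\ge0:\|T^{-m}x\|\le R\}\big)=0\]
for every hypercyclic vector $x$ of $T^{-1}$ and every $R>0$. In particular, each of the spaces $\ell^p$ $(1\le p<\infty)$ and $c_0$ carries an invertible frequently hypercyclic operator whose inverse is not frequently hypercyclic.
\end{theorem}

On $\ell^2$ no renorming is needed, and the operators of Theorems \ref{thmU} and \ref{thmF} are compact perturbations of unitary operators.

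\begin{remark}
These theorems are optimal in two respects. First, the lower limit in Theorem \ref{thmF} cannot be replaced by a limit, since $T^{-1}$ is $\U$-frequently hypercyclic \cite{BR}. Second, in both theorems $T$ must depend on $(\mu_N)$. Indeed, $T^{-1}$ has a reiteratively hypercyclic vector $x$ \cite{BoGE}. Let $(O_j)_{j\ge1}$ be a base of non-empty open sets. There are $c_j>0$ and intervals $I_{j,N}\subset\N$ with at least $N$ elements in which $\mathcal N_{T^{-1}}(x,O_j)$ has proportion at least $c_j$. Let $\nu_{j,N}$ be the uniform probability on $I_{j,N}$. Then $\mu_N=\sum_j2^{-j}\nu_{j,N}$ is an averaging sequence for which the orbit of $x$ visits every non-empty open set with positive lower density.
\end{remark}

\section{Bilateral weighted shifts on $c_0(\Z)$}

An invertible bilateral weighted shift on $c_0(\Z)$ is conjugate to the backward shift $(Bx)_n=x_{n+1}$ on a space
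\[c_0(\omega)=\Big\{(x_n)_{n\in\Z}:\lim_{|n|\to\infty}\omega(n)x_n=0\Big\},\qquad\|x\|=\sup_n\omega(n)|x_n|,\]
where $\omega>0$, $\omega(0)=1$ and $L^{-1}\le\omega(n+1)/\omega(n)\le L$ for some $L>1$ (see \cite[Section 4.1]{GEP}). Bayart and Ruzsa \cite[Theorem 12]{BR} characterized frequent hypercyclicity for these operators. Only one of their conditions is not symmetric in time, namely that $\omega$ tends to $0$ along certain sets of positive lower density. Whether it can be dropped is asked in \cite{BR} and again in \cite{GE}. The next lemma recovers it, in both directions, from the symmetric conditions. The proof includes the classical argument that a set of positive upper density has a difference set with bounded gaps.

\begin{lemma}\label{sym}
Let $(M_p)_{p\ge1}$ tend to infinity, with $M_p\ge1$. Let $(A_p)_{p\ge1}$ be disjoint non-empty subsets of $\N$ such that
\begin{equation}\label{diff}
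\omega(m-n)\le\frac1{M_pM_q}\qquad\text{for all }p,q\ge1,\ n\in A_p,\ m\in A_q,\ m\ne n.
\end{equation}
Then each $A_p$ has a subset $A_p'$ such that $A_p\setminus A_p'$ has density zero and $\omega(n)+\omega(-n)\to0$ as $n\to\infty$ in $A_p'$.
\end{lemma}

\begin{proof}
Fix $p$ and $\varepsilon>0$, and let $F=\{n\in A_p:\omega(-n)\ge\varepsilon\}$. For $q>p$, pick $m_q\in A_q$. If $n,n'\in F$, then
\[
\varepsilon\le\omega(-n)\le L^{|m_q-(n'-n)|}\,\omega(m_q-n')\le\frac{L^{|m_q-(n'-n)|}}{M_q}.
\]
Hence $\operatorname{dist}(m_q,F-F)\to\infty$ as $q\to\infty$. We can therefore choose inductively, among the $m_q$, integers $t_1,t_2,\dots$ with $t_j-t_i\notin F-F$ for $i<j$. The translates $F+t_j$ are pairwise disjoint, so $F$ has density zero.

The hypotheses are unchanged if $\omega(n)$ is replaced by $\omega(-n)$. Thus the increasing sets $F_i=\{n\in A_p:\omega(n)+\omega(-n)\ge1/i\}$ all have density zero. Choose $n_1<n_2<\dots$ such that $\#(F_i\cap[0,N])\le N/i$ for $N\ge n_i$. Then $\bigcup_i\big(F_i\cap[n_i,\infty)\big)$ has density zero, and we let $A_p'$ be its complement in $A_p$.
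\end{proof}

The rest of the argument follows \cite{BR}. We include it for completeness.

\begin{theorem}\label{thmS}
If an invertible bilateral weighted shift on $c_0(\Z)$ is frequently hypercyclic, then so is its inverse.
\end{theorem}

\begin{proof}
Let $x$ be frequently hypercyclic for $B$ on $c_0(\omega)$, and let $\delta_0$ be the unit sequence at $0$. Put $C_p=(2p+1)pL^p$, $M_p=2^pC_p$ and
\[A_p=\big\{n\ge0:\|B^nx-(M_p+1)\delta_0\|<1/M_p\big\}.\]
These sets have positive lower density. For $n\in A_p$ we have $M_p<|x_n|<M_p+2\le M_{p+1}$, so they are disjoint. If $n\in A_p$, $m\in A_q$ and $m\ne n$, the coordinate of index $m-n$ of $B^nx$ gives $\omega(m-n)|x_m|<1/M_p$. Hence \eqref{diff} holds. Take the sets $A_p'$ given by Lemma \ref{sym}. They have positive lower density, and after removing finitely many elements from each we have $\omega(-n)\le1/M_p$ on $A_p'$.

Let $(u_p)_{p\ge1}$ be a dense sequence in $c_0(\omega)$ such that $u_p$ is supported in $[-p,p]$ and has coordinates of modulus at most $p$. For $n\in\Z$, the vector $B^nu_p$ is supported in $[-n-p,-n+p]$ and has norm at most $pL^p\omega(-n)$. Each integer lies in at most $2p+1$ of these intervals. So for every finite non-empty set $F\subset\Z$,
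\[\Big\|\sum_{n\in F}B^nu_p\Big\|\le C_p\max_{n\in F}\omega(-n).\]
Consequently $\sum_{n\in A_p'}B^nu_p$ converges in $c_0(\omega)$ and has norm at most $2^{-p}$, and we can set $y=\sum_{p\ge1}\sum_{n\in A_p'}B^nu_p$. For $m\in A_q'$, the same estimate and \eqref{diff} give
\[
\|B^{-m}y-u_q\|\le\sum_{p\ge1}\Big\|\sum_{n\in A_p',\ n\ne m}B^{n-m}u_p\Big\|\le\sum_{p\ge1}\frac{C_p}{M_pM_q}=\frac1{M_q}.
\]
Every non-empty open set contains the closed ball of centre $u_q$ and radius $1/M_q$ for some $q$. Hence $y$ is frequently hypercyclic for $B^{-1}$.
\end{proof}

\end{document}
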